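\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathrm L}
\newcommand{\CT}{\mathrm C^\infty_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The equivariant local Weyl law without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act isometrically on a closed Riemannian manifold, and let $P$ be an invariant positive elliptic pseudodifferential operator. We give a short proof of Ramacher's local Weyl law for the spectral function of $P$ on an isotypic component. Apart from H\"ormander's parametrix and Tauberian argument, it uses only Fourier inversion along the orbit and polar coordinates. The remainder obtained is sharp in both the eigenvalue and the representation. We also recover the equivariant $\L^p$-bounds, and estimate the remainder near non-principal orbits without resolution of singularities. The latter estimate replaces a uniformity assertion in the original theorem that fails at exceptional orbits.
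\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the equivariant local Weyl law of Ramacher \cite[Theorem 4.3]{R}, which extends H\"ormander's asymptotics for the spectral function \cite{H68} to the isotypic components of a compact group action.

We begin with the setting. Let $M$ be a closed connected Riemannian manifold of dimension $n$, and $G$ a compact Lie group, possibly disconnected or finite, acting on $M$ by isometries with orbits of dimension at most $n-1$. Let $P$ be the self-adjoint extension of a positive symmetric elliptic classical pseudodifferential operator of degree $m>0$ that commutes with $G$, and let $p$ be its principal symbol. For an irreducible representation $\pi_\gamma$ with character $\gamma$ and dimension $d_\gamma$, the \emph{reduced spectral function} is
\[
e_\gamma(x,y,\lambda):=\sum_{\lambda_j\le\lambda}e_j(x)\overline{e_j(y)},
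\]
where $\{e_j\}$ is an orthonormal basis of the isotypic component $\L^2_\gamma(M)$ with $Pe_j=\lambda_je_j$. We fix a bi-invariant metric on $G$ and define $\nu_\gamma\ge1$ by $(1-\Delta_G)\gamma=\nu_\gamma^2\gamma$. Write $\O_x$ for the orbit of $x$, $\kappa_x$ for its dimension, and $[\pi_{\gamma|G_x}:\mathbf 1]$ for the dimension of the space of vectors in $\pi_\gamma$ fixed by the isotropy group $G_x$. The zero level $\Omega$ of the momentum map meets $T^*_xM$ in the conormal space of $\O_x$. Put
\[
A_{x,\gamma}:=\frac{d_\gamma[\pi_{\gamma|G_x}:\mathbf 1]}{\vol\O_x},\qquad
V_x:=\int_{\{\xi\,\mid\,(x,\xi)\in\Omega,\ p(x,\xi)<1\}}d\xi ,
\]
where both measures are induced by the metric of $M$, and finite orbits carry the counting measure. In Theorem \ref{thm:main} we prove
\begin{equation}\label{eq:main}
\Big|e_\gamma(x,x,\lambda)-\frac{A_{x,\gamma}V_x}{(2\pi)^{n-\kappa_x}}\,\lambda^{\frac{n-\kappa_x}m}\Big|
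\le C_x\,A_{x,\gamma}\,\nu_\gamma\,\lambda^{\frac{n-\kappa_x-1}m},\qquad x\in M,\ \lambda\ge1,
\end{equation}
with $C_x$ independent of $\gamma$ and $\lambda$, and locally bounded on each orbit type stratum.

The remainder constant in \cite{R} is $O_x(d_\gamma\sup_{l\le\lfloor\kappa_x/2+3\rfloor}\norm{D^l\gamma}_\infty)$, where the $D^l$ are differential operators of order $l$ on $G$, and only $l=0$ occurs if $G$ is finite. This follows from \eqref{eq:main}, because
\[
d_\gamma[\pi_{\gamma|G_x}:\mathbf 1]\,\nu_\gamma\le d_\gamma^2\nu_\gamma^2=d_\gamma\norm{(1-\Delta_G)\gamma}_\infty .
\]
Being locally bounded, our constant can be taken smooth on the principal stratum $M_{\rm prin}$, and uniform if $M=M_{\rm prin}$. Linear growth in $\nu_\gamma$ was obtained in \cite{Radd} for tori, in the range $\nu_\gamma\ll\lambda^{1/m}/\log\lambda$.

Two points in the statement of \cite[Theorem 4.3]{R} call for care. First, the factor $1/\vol\O_x$ is written there inside the integral, as $1/\vol\O_{(x,\xi)}$. Since $e_\gamma$ determines its leading coefficient, \eqref{eq:main} shows how the measures in that expression have to be normalized. For instance, at a fixed point and for trivial $\gamma$ one must recover H\"ormander's constant. Second, the remainder is asserted there to be uniform in $x$ whenever all orbits are principal or exceptional. This assertion is false, as we show in Section \ref{sec:sharp}. In its place we prove in Theorem \ref{thm:sing} that for every action one can take
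\begin{equation}\label{eq:delta}
C_x=\frac C{\delta(x)},\qquad \delta(x):=\min\big\{1,\ \dist(x,\{y\mid G_y\supsetneq G_x\})\big\},
\end{equation}
and our counterexample attains this bound.

Let us describe the method. In \cite{R,Radd}, the wave kernel is integrated over the group and a co-sphere. One shows that the critical set of the resulting phase is clean, performs two stationary phase expansions, and evaluates an integral involving the transversal Hessian. A second possible route is a weighted version of Zelditch's Kuznecov formula \cite{Z} for the submanifold $\O_x$. The proofs of that formula known to us \cite{Z,WX} rest on the composition calculus of Fourier integral operators or on stationary phase. We use neither, and rely on two observations instead.
\begin{itemize}
\item In a chart in which the orbit is flat, integrating the parametrix over the orbit just multiplies its amplitude by a Schwartz function of the frequencies tangent to the orbit.
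\item In polar coordinates adapted to the phase, time derivatives act on this function through the Euler operator, which preserves the Schwartz class.
\end{itemize}
The Schwartz factor lowers the order of growth by $\kappa_x$, and Fourier inversion gives the leading coefficient. Finite and continuous groups are treated at once. The complete proof of \eqref{eq:main} consists of Sections \ref{sec:wave} and \ref{sec:weyl} and the Tauberian lemma in Appendix \ref{app}, which is a form of H\"ormander's argument \cite{H68}, \cite[Section 29.1]{HIV}.

Sections \ref{sec:Lp} and \ref{sec:sing} are not needed for \eqref{eq:main}. In the former we deduce the $\L^p$-bounds of \cite[Theorem 5.4]{R} from the non-equivariant bounds of Seeger and Sogge \cite{SS} on a slice. A similar reduction of dimension was used by Tacy \cite{T} for joint quasimodes. In the latter we prove \eqref{eq:delta}, a coordinate-free counterpart of the singular local Weyl law \cite[Theorem 7.7]{R}. There we borrow Kuranishi's change of frequency variables, and the idea of shortening the time interval near a bad set, familiar from Seeley's work on boundary problems \cite{Se}.

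Below, $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$. The constant $C$ never depends on $\gamma$ or on the spectral parameter, but may depend on the order of differentiation. It depends on $x$ only in Section \ref{sec:weyl}. We write $\br\mu:=1+|\mu|$, and $\widetilde X$ for the vector field on $M$ generated by an element $X$ of the Lie algebra $\g$.

\section{The reduced spectral function and the wave kernel}\label{sec:wave}

The operator $Q:=P^{1/m}$ is classical of order one, with principal symbol $q:=p^{1/m}$. Let $U(t,x,y)$ be the kernel of $e^{-itQ}$ with respect to the Riemannian density $dM$. As in \cite{R}, the starting point is the short-time parametrix, see \cite[Section 29.1]{HIV} and \cite[Chapter 12]{GS}. We only need it at the centre of a chart.

\begin{thm}[\bf H\"ormander's parametrix]
There is an $\eps>0$ such that $U$ is smooth where $|t|<\eps\dist(x,y)$. In any chart centred at $x$, with $dM=\beta\,dy$, one has for small $|t|$ and $|y|$
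\begin{equation}\label{eq:par}
U(t,x,y)=\frac1{(2\pi)^n\beta(y)}\int_{\R^n}e^{-i\br{y,\xi}-it\zeta(t,\xi)}a(t,\xi)\,d\xi+R_0(t,y).
\end{equation}
Here $R_0$ is smooth, and $a$ is a symbol of order $0$, smooth in $t$, with $a(0,\xi)=1$. For $\xi\ne0$ the function $\zeta$ is smooth, positive and homogeneous of degree $1$ in $\xi$, with $\zeta(0,\xi)=q(x,\xi)$. All bounds are uniform over compact smooth families of charts.
\end{thm}

After decreasing $\eps$, this implies the uniform estimate
\begin{equation}\label{eq:off}
\partial_t^jU(t,x,y)\ll\dist(x,y)^{-n-j},\qquad |t|<\eps\dist(x,y).
\end{equation}
Indeed, it suffices to consider small $y$ in normal coordinates at $x$. Differentiating \eqref{eq:par} $j$ times produces an amplitude of order $j$, which we cut off smoothly at $|\xi|\approx1/|y|$. The low frequencies contribute $O(|y|^{-n-j})$ trivially. So do the high ones, since the phase has $\xi$-gradient at least $|y|/2$, and each integration by parts gains a factor $(|y||\xi|)^{-1}$.

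For given $x$ and $\gamma$ we abbreviate
\[
\O:=\O_x,\quad \kappa:=\kappa_x,\quad \ell:=n-\kappa\ge1,\quad A:=A_{x,\gamma},\quad \nu:=\nu_\gamma,\quad N(\mu):=e_\gamma(x,x,\mu^m),
\]
with $N(\mu):=0$ for $\mu<0$. Let $\sigma$ be the Riemannian measure on $\O$.

\begin{lem}\label{lem:orbit}
There is a smooth function $f$ on $\O$ with $f(x)=A$ such that, as distributions in $t$,
\begin{equation}\label{eq:orbit}
\widehat{dN}(t):=\int e^{-it\tau}dN(\tau)=\int_\O U(t,x,y)f(y)\,d\sigma(y).
\end{equation}
The derivatives of order $j\ge 0$ of $g\mapsto f(gx)$ are $O(A\nu^j)$. Moreover, there is a constant $c>0$, independent of $x$ and $\gamma$, such that $N(\mu)=0$ for $1\le\mu<c\nu$.
\end{lem}

\begin{proof}
With normalized Haar measures, the projection onto $\L^2_\gamma(M)$ is
\[
\Pi_\gamma u(y)=d_\gamma\int_G\overline{\gamma(g)}\,u(g^{-1}y)\,dg.
\]
Hence $\widehat{dN}(t)=d_\gamma\int_G\overline{\gamma(g)}\,U(t,x,gx)\,dg$. This is \eqref{eq:orbit} with
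\[
f(gx):=\frac{d_\gamma}{\vol\O}\int_{G_x}\overline{\gamma(gh)}\,dh=\frac{d_\gamma}{\vol\O}\,\overline{\tr\big(\pi_\gamma(g)\Pi\big)},
\]
where $\Pi$ is the orthogonal projection onto the $G_x$-fixed vectors. For an orthonormal basis $\{X_i\}$ of $\g$, the operators $d\pi_\gamma(X_i)$ are skew-adjoint and satisfy $1-\sum_id\pi_\gamma(X_i)^2=\nu^2$, so that they have norm at most $\nu$. As $\Pi$ has rank $[\pi_{\gamma|G_x}:\mathbf 1]$, the assertions on $f$ follow. Finally, if $\mu\ge1$ and $u\in\L^2_\gamma(M)$ is a normalized eigenfunction of $Q$ with eigenvalue at most $\mu$, then by ellipticity $\nu^2=1+\sum_i\norm{\widetilde X_iu}_{\L^2}^2\ll\norm u^2_{H^1}\ll\mu^2$.
\end{proof}

We shall also use the slice theorem \cite[Theorem VI.2.2]{B}. If $H=G_{x_0}$ and $W$ is the normal space of $\O_{x_0}$ at $x_0$, then $[g,v]\mapsto g\exp_{x_0}v$ identifies a neighbourhood of the zero section of $G\times_HW$ with an invariant neighbourhood of $\O_{x_0}$. In particular, $(X,v)\mapsto e^X\exp_{x_0}v$, for small $X\in\g_{x_0}^\perp$ and $v\in W$, is a chart, which we call a \emph{slice chart}.

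\section{Proof of the equivariant local Weyl law}\label{sec:weyl}

\begin{thm}[\bf Equivariant local Weyl law]\label{thm:main}
For every $x\in M$ there is a constant $C_x$ such that \eqref{eq:main} holds for all $\gamma$ and all $\lambda\ge1$. It can be chosen locally bounded on each orbit type stratum.
\end{thm}

\begin{proof}
Put $r:=1/\nu\le1$. We have to show that
\begin{equation}\label{eq:goal}
N(\mu)=(2\pi)^{-\ell}AV_x\,\mu^\ell+O(Ar^{-1}\mu^{\ell-1}),\qquad\mu\ge1.
\end{equation}
If $A=0$ or $\mu<c\nu$, then $N(\mu)=0$ by Lemma \ref{lem:orbit}, and \eqref{eq:goal} is trivial. So let $A>0$ and $\mu\ge c/r$. We shall verify the hypotheses of Lemma \ref{lem:taub}.

\smallskip
\emph{Integration over the orbit.} Choose coordinates $y=(y',y'')\in\R^\kappa\times\R^\ell$, centred and orthonormal at $x$, in which $\O$ is given by $y''=0$. Let $\chi\in\CT(\R^\kappa)$ have small support and equal $1$ near $0$, and split the integral \eqref{eq:orbit} by means of $\chi(y'/r)$. Collect the contributions of $1-\chi(y'/r)$ and of $R_0$ in a function $R(t)$. By \eqref{eq:off}, if $|t|$ is less than a small multiple of $r$,
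\begin{equation}\label{eq:R}
\partial_t^jR(t)\ll A+A\int_{\{y\in\O\,\mid\,\dist(x,y)\gg r\}}\dist(x,y)^{-n-j}\,d\sigma(y)\ll Ar^{-\ell-j}.
\end{equation}
In the remaining part write $\chi(y'/r)f\beta^{-1}d\sigma=A\,F(y'/r)\,dy'$. By Lemma \ref{lem:orbit}, $F(0)=1$, and $F$ stays in a bounded subset of $\CT(\R^\kappa)$ as $\gamma$ varies. Thus $\widehat F$ stays in a bounded subset of the Schwartz space, and \eqref{eq:par} gives
\begin{equation}\label{eq:key}
\widehat{dN}(t)=\frac{Ar^\kappa}{(2\pi)^n}\int_{\R^n}e^{-it\zeta(t,\xi)}a(t,\xi)\,\widehat F(r\xi')\,d\xi+R(t).
\end{equation}

\smallskip
\emph{Polar coordinates.} Substitute $\xi=\tau\omega/\zeta(t,\omega)$ with $\tau>0$ and $\omega\in S^{n-1}$, so that $\zeta(t,\xi)=\tau$. To justify this in the oscillatory integral, insert $e^{-s\zeta(t,\xi)}=e^{-s\tau}$ and let $s\downarrow0$. The first term in \eqref{eq:key} becomes $\int_0^\infty e^{-it\tau}b(t,\tau)\,d\tau$, where
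\[
b(t,\tau):=\frac{Ar^\kappa\tau^{n-1}}{(2\pi)^n}\int_{S^{n-1}}a(t,\xi)\,\widehat F(r\xi')\,\zeta(t,\omega)^{-n}\,d\omega .
\]
Now $\partial_t\xi=-(\partial_t\log\zeta(t,\omega))\,\xi$. The Euler operator $\br{\xi,\partial_\xi}$ commutes with dilations, and preserves both the symbols of order $0$ and the Schwartz functions of $\xi'$. Consequently, for every $j$,
\begin{equation}\label{eq:b}
\partial_t^jb(t,\tau)\ll Ar^\kappa\tau^{n-1}\int_{S^{n-1}}(1+r\tau|\omega'|)^{-\kappa-1}\,d\omega\ll A\tau^{\ell-1},
\end{equation}
since $\{\omega\mid|\omega'|<s\}$ has measure $O(s^\kappa)$. By \eqref{eq:R}, \eqref{eq:b} and Lemma \ref{lem:taub} we have $N(\mu)=N_0(\mu)+O(Ar^{-1}\mu^{\ell-1})$, where
\[
N_0(\mu):=\int_0^\mu b(0,\tau)\,d\tau=\frac{Ar^\kappa}{(2\pi)^n}\int_{q(x,\xi)<\mu}\widehat F(r\xi')\,d\xi .
\]

\smallskip
\emph{The leading term.} For $\theta\in\R^\kappa$ let $V(\theta):=\vol\{\xi''\in\R^\ell\mid q(x,\theta,\xi'')<1\}$. As $q$ is homogeneous and Lipschitz in $\xi$,
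\[
(1-C|\theta|)_+^\ell\,V_x\le V(\theta)\le(1+C|\theta|)^\ell\,V_x .
\]
Since $V$ is also bounded, $V(\theta)=V_x+O(|\theta|)$ for all $\theta$. Fourier inversion gives $\int\widehat F=(2\pi)^\kappa$, and therefore
\[
N_0(\mu)=\frac{A\mu^\ell}{(2\pi)^n}\int_{\R^\kappa}\widehat F(\theta)\,V\Big(\frac\theta{r\mu}\Big)\,d\theta=\frac{AV_x}{(2\pi)^\ell}\,\mu^\ell+O(Ar^{-1}\mu^{\ell-1}).
\]
This proves \eqref{eq:goal}.

\smallskip
\emph{Dependence on $x$.} In a slice chart at $x_0$, a point $x=(X,v)$ has the orbit type of $x_0$ exactly when $G_{x_0}$ fixes $v$. Its orbit then meets the chart in the single plane $v=\mathrm{const}$. For all such $x$ near $x_0$ we can thus obtain the coordinates $y$ from this one chart by affine maps ranging over a compact set, and the estimates above are uniform.
\end{proof}

\section{$\L^p$-bounds for non-singular group actions}\label{sec:Lp}

In this section all orbits have the same dimension $\kappa=n-\ell$. For $2\le s\le\infty$ put
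\[
\vartheta:=\max\Big\{\ell\Big(\frac12-\frac1s\Big)-\frac12,\ \frac{\ell-1}2\Big(\frac12-\frac1s\Big)\Big\}.
\]
We use the following non-equivariant result \cite{SS}. Let $Q'\ge1$ be a self-adjoint elliptic classical operator of order one on a closed manifold of dimension $\ell$, whose co-spheres are strictly convex, that is, have definite second fundamental form. Then its spectral projections $\chi'_j$ for the intervals $[j,j+1)$ satisfy
\begin{equation}\label{eq:SS}
\norm{\chi'_j}_{\L^2\to\L^s}\ll j^\vartheta .
\end{equation}
If $s=\infty$ or $\ell=1$, this holds without convexity, by Theorem \ref{thm:main} for the trivial group.

\begin{thm}[\bf $\L^p$-bounds for isotypic clusters]
If $s<\infty$, assume that the co-spheres of $P$ are strictly convex. Let $\mu\ge1$, and let $u\in\L^2_\gamma(M)$ be a sum of eigenfunctions of $Q$ with eigenvalues in $[\mu,\mu+1]$. Then
\[
\norm u_{\L^s}\ll d_\gamma\,\nu_\gamma^{1/2}\mu^\vartheta\norm u_{\L^2}.
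\]
\end{thm}

Bernstein's inequality along one-parameter subgroups gives $\sup_{l\le1}\norm{D^l\gamma}_\infty\gg d_\gamma\nu_\gamma$, so that this contains the bound of \cite[Theorem 5.4]{R}. We do not recover the better constant found in \cite{Radd} for tori in a restricted range of $\gamma$.

\begin{proof}
Let $\norm u_{\L^2}=1$, and work in a slice chart $(y',y'')=(X,v)$. The planes $y''=\mathrm{const}$ are open pieces of orbits. Hence the $\partial/\partial y'_k$ are smooth combinations of the $\widetilde X_i$, and by invariance $q(y,0,\xi'')$ does not depend on $y'$. Embed a neighbourhood of $0\in\R^\ell$ in a flat torus, and let $\iota$ be a smooth map from the torus into the slice that is the identity near $0$. Choose $Q'$ on the torus with principal symbol $q(0,\iota(y''),0,\xi'')$. Its co-spheres are central sections of those of $P$, and inherit strict convexity. Since $\sum_j(\nu^2+(j-\mu)^2)^{-1}\ll\nu^{-1}$, \eqref{eq:SS} and the Cauchy--Schwarz inequality yield
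\begin{equation}\label{eq:quasi}
\norm w_{\L^s}^2\ll\Big(\sum_jj^\vartheta\norm{\chi'_jw}_{\L^2}\Big)^2\ll\nu\norm w^2_{H^\vartheta}+\nu^{-1}\norm{(Q'-\mu)w}^2_{H^\vartheta}.
\end{equation}

We apply this to $w=(\psi u)(y',\cdot)$, where $\psi$ is a cut-off function with small support, equal to $1$ on a box $Y$ around the origin. Up to operators bounded from $H^\vartheta(M)$ to $\L^2_{y'}H^\vartheta_{y''}$, the difference $Q'\psi-\psi Q$ equals $k(y,D)\psi$, where
\[
k(y,\xi):=\widetilde\psi(y)\big(q(y,0,\xi'')-q(y,\xi)\big)
\]
and $\widetilde\psi$ is a cut-off function equal to $1$ near $\supp\psi$. All $y$-derivatives of $k$ are $O(|\xi'|)$. Taking the Fourier transform in $y$ writes $k(y,D)$ as a superposition of Fourier multipliers of size $O(\br\eta^{-\infty}|\xi'|)$, multiplied by $e^{i\br{y,\eta}}$. Thus $\norm{k(y,D)\psi u}_{H^\vartheta}\ll\norm{\partial_{y'}(\psi u)}_{H^\vartheta}$, and
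\[
\norm{(Q'-\mu)\psi u}_{\L^2_{y'}H^\vartheta_{y''}}\ll\norm{(Q-\mu)u}_{H^\vartheta}+\norm u_{H^\vartheta}+\sum_i\norm{\widetilde X_iu}_{H^\vartheta}\ll\nu\mu^\vartheta ,
\]
because the $\widetilde X_i$ commute with $Q$. Integrating \eqref{eq:quasi} over $y'$ we get
\begin{equation}\label{eq:slice}
\int\norm{(\psi u)(y',\cdot)}^2_{\L^s}\,dy'\ll\nu\mu^{2\vartheta}.
\end{equation}

Finally, put $u^*(y):=(\int_G|u(gy)|^2dg)^{1/2}$. From $u=\Pi_\gamma u$ and $\norm\gamma_{\L^2(G)}=1$ we have $|u|\le d_\gamma u^*$. The function $u^*$ does not depend on $y'$, and \eqref{eq:slice} holds for every translate of $u$. Minkowski's inequality therefore gives $\norm{u^*}^2_{\L^s(Y)}\ll\nu\mu^{2\vartheta}$. Finitely many such boxes cover $M$.
\end{proof}

\section{The local Weyl law near non-principal orbits}\label{sec:sing}

We return to arbitrary actions, and all constants are now independent of $x$. By the slice theorem, the function $\delta$ in \eqref{eq:delta} is positive. On $M_{\rm prin}$ it is at least $\min\{1,\dist(x,M\setminus M_{\rm prin})\}$. The next two lemmas show that $\O_x$ is regular at the scale $\delta(x)$. Distances in $G$, and distances between different components of a manifold, are truncated at $1$.

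\begin{lem}\label{lem:move}
For all $x\in M$ and $g\in G$ one has $\dist(gx,x)\gg\delta(x)\dist(g,G_x)$.
\end{lem}

\begin{proof}
We use induction on $\dim M$, allowing all isometric actions on closed, possibly disconnected manifolds. By compactness and invariance it suffices to consider $x=\exp_{x_0}v$ with $x_0$ fixed and $v\in W$ small. Put $H:=G_{x_0}$, so that $G_x=H_v$. For every $g$ there is an $h\in H$ with
\begin{equation}\label{eq:move}
\dist(gx,x)\gg\dist(g,h)+|hv-v| .
\end{equation}
Indeed, if $g=e^Xh$ with small $X\in\g_{x_0}^\perp$, then $gx$ and $x$ have slice coordinates $(X,hv)$ and $(0,v)$. For all other $g$, the left side is bounded below.

If $H$ fixes $v$, as it does in dimension $0$, we are done. Otherwise write $v=v_0+s\theta$, where $v_0$ lies in the fixed subspace $W^H$, $s>0$, and $\theta$ lies in the unit sphere $S$ of $(W^H)^\perp$. Then $G_x=H_\theta$. The isotropy group of $\exp_{x_0}v_0$ strictly contains $G_x$, and so does that of $\exp_{x_0}(v_0+s\theta')$ whenever $\theta'\in S$ and $H_{\theta'}\supsetneq H_\theta$. Hence $\delta(x)\ll s\,\delta_S(\theta)$, where $\delta_S$ refers to the action of $H$ on $S$. By induction,
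\[
|hv-v|=s|h\theta-\theta|\gg s\,\delta_S(\theta)\dist(h,H_\theta)\gg\delta(x)\dist(h,G_x),
\]
and the lemma follows from \eqref{eq:move} and the triangle inequality.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\delta:=\delta(x)$, and take normal coordinates at $x$ with $T_x\O=\R^\kappa\times\{0\}$.
\begin{enumerate}
\item[(a)] For all $s>0$, the ball $B(x,s)$ satisfies $\sigma(\O\cap B(x,s))\ll s^\kappa$.
\item[(b)] In a neighbourhood of $x$ of size $\gg\delta$, the orbit is a graph $y''=L(y')y'$, where $L$ is a matrix function with $L(0)=0$ and $\partial^\alpha L\ll\delta^{-|\alpha|}$. On this graph, $\partial_{y'}^\alpha f\ll A(\nu/\delta)^{|\alpha|}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\R^\kappa$ define $X_z\in\g_x^\perp$ by $\widetilde X_z(x)=(z,0)$. Put $\Phi(z):=e^{X_z}x$ and $E:=\{z\mid|X_z|<c_0\}$. The curve $s\mapsto e^{sX_z}x$ has constant speed $|z|$, and $\widetilde X_z$ has Lipschitz constant $O(|X_z|)$. So for a small fixed $c_0$,
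\begin{equation}\label{eq:Phi}
|\Phi(z)-(z,0)|\le|z|/2,\qquad z\in E .
\end{equation}
If $\dist(g,G_x)<c_0$, a shortest geodesic from $G_x$ to $g$ shows that $gx\in\Phi(E)$.

(a) The map $X\mapsto e^XG_x$ from $\g_x^\perp$ to $G/G_x$ is $1$-Lipschitz for the quotient metric, and its differential at $0$ is an isometry. The equivariant map $G/G_x\to\O$ has constant Jacobian. Hence the Jacobian of $\Phi$ is largest at $0$, where it equals $1$, and \eqref{eq:Phi} gives $\sigma(\Phi(E)\cap B(x,2s))\ll s^\kappa$. Now cover $G$ by finitely many sets $K$ of diameter less than $c_0$. If $g_0\in K$ and $g_0x\in B(x,s)$, then $g_0^{-1}$ maps $Kx\cap B(x,s)$ into $\Phi(E)\cap B(x,2s)$. This proves (a).

(b) By Lemma \ref{lem:move} and \eqref{eq:Phi}, for small $c_1$ every point of $\O\cap B(x,c_1\delta)$ is of the form $\Phi(z)$ with $|z|\le2c_1\delta$. Taking $g=e^{sX_z}$ and $s\to0$ in Lemma \ref{lem:move}, we also get $|X_z|\ll|z|/\delta$. Now $\delta^{-1}\Phi(\delta z)$ is the image of $0$ under the time-one flow of the vector field $y\mapsto\widetilde X_z(\delta y)$. This field is linear in $z$, equals $(z,0)$ at the origin, and has all derivatives $O(|z|)$. So the maps $z\mapsto\delta^{-1}\Phi(\delta z)$ are bounded in $\mathrm C^\infty$ on a fixed ball, with differential $z\mapsto(z,0)$ at $0$. The inverse function theorem and Taylor's formula yield the graph. The bound for $f$ follows from Lemma \ref{lem:orbit}, since $f(\Phi(\delta z))=f(e^{\delta X_z}x)$ and $|\delta X_z|\ll|z|$.
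\end{proof}

\begin{thm}[\bf Uniform equivariant local Weyl law]\label{thm:sing}
There is a constant $C$ such that \eqref{eq:main} holds with $C_x=C/\delta(x)$ for all $x\in M$, all $\gamma$, and all $\lambda\ge1$.
\end{thm}

\begin{proof}
We have to prove \eqref{eq:goal} uniformly in $x$, now with $r:=\delta(x)/\nu$. We may assume that $A>0$.

Suppose first that $\mu<1/r$. Take $\varrho$ as in the proof of Lemma \ref{lem:taub}, and let $K$ be the kernel of the non-negative operator $\varrho(Q/\mu)$. Then $K\ll\mu^n$, by the Cauchy--Schwarz inequality and Theorem \ref{thm:main} for the trivial group. As $K$ is an average of $U(t)$ over times $t\ll1/\mu$, \eqref{eq:off} improves this to $K(x,y)\ll\min\{\mu^n,\dist(x,y)^{-n}\}$. By Lemma \ref{lem:graph}(a),
\[
N(\mu)\ll\int\varrho(\tau/\mu)\,dN(\tau)=\int_\O K(x,y)f(y)\,d\sigma(y)\ll A\mu^\ell\le Ar^{-1}\mu^{\ell-1},
\]
which implies \eqref{eq:goal}.

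Now let $\mu\ge1/r$. Use the coordinates of Lemma \ref{lem:graph}, and define $R$ and $F$ as in Section \ref{sec:weyl}, with the cut-off $\chi(y'/r)$ placed on the graph. By that lemma, \eqref{eq:R} and the properties of $F$ hold uniformly. To flatten the phase, substitute
\[
y'=rz,\qquad\xi=T_z\eta:=(\eta'-L(rz)^{\top}\eta'',\eta'').
\]
Then $\det T_z=1$, and $\br{y,\xi}=r\br{z,\eta'}$ on the graph. Passing to polar coordinates $\eta=\tau\omega/Z$ with $Z:=\zeta(t,T_z\omega)$, we arrive at \eqref{eq:taub} with
\[
b(t,\tau)=\frac{Ar^\kappa\tau^{n-1}}{(2\pi)^n}\int_{S^{n-1}}\int_{\R^\kappa}e^{-ir\tau\br{z/Z,\,\omega'}}\,a(t,T_z\eta)\,Z^{-n}F(z)\,dz\,d\omega .
\]
All derivatives of $Z^{\pm1}$ are bounded. So if $\supp\chi$ is small, $z\mapsto z/Z$ is a change of variables on $\supp F$ with uniform bounds. It turns the inner integral into the Fourier transform, at $r\tau\omega'$, of a function that stays in a bounded subset of $\CT(\R^\kappa)$, as does each of its $t$-derivatives. The inner integral and its $t$-derivatives are thus $O(\br{r\tau\omega'}^{-\infty})$. Hence \eqref{eq:b} holds, and Lemma \ref{lem:taub} applies.

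It remains to compute $N_0(\mu)=\int_0^\mu b(0,\tau)\,d\tau$, which we split by means of $\chi(\eta'/\mu)$. The factor $1-\chi(\eta'/\mu)$ has bounded $z$-derivatives for $\tau\le\mu$, and vanishes unless $\tau|\omega'|\gg\mu$. In its presence \eqref{eq:b} improves by a factor $(r\mu)^{-1}$, so that it contributes $O(Ar^{-1}\mu^{\ell-1})$. The other part equals
\[
\frac{A\mu^\ell}{(2\pi)^n}\iint e^{-i\br{z,\theta}}\,\Psi\Big(z,\frac\theta{r\mu}\Big)\,dz\,d\theta,\qquad
\Psi(z,\eta'):=F(z)\chi(\eta')\vol\{\eta''\mid q(x,T_z\eta)<1\}.
\]
For small $\eta'$, Euler's identity gives $\br{\eta'',\partial_{\eta''}}\,q(x,T_z\eta)\ge1/2$ where $q(x,T_z\eta)=1$. The set in braces is then star-shaped, with a radial function depending smoothly on $(z,\eta')$. So $\Psi$ stays in a bounded subset of $\CT(\R^{2\kappa})$, and its Fourier transform in $z$ satisfies $\widehat\Psi(\theta,\eta')-\widehat\Psi(\theta,0)\ll|\eta'|\br\theta^{-\kappa-2}$. The double integral is therefore $(2\pi)^\kappa\Psi(0,0)+O((r\mu)^{-1})$. Since $\Psi(0,0)=V_x$, we obtain \eqref{eq:goal}.
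\end{proof}

\section{Sharpness of the remainder}\label{sec:sharp}

Let $G=\Z/2\Z$ act on $M=\R/2\pi\Z$ by $x\mapsto-x$, and let $P=-d^2/dx^2$ and $\gamma$ be trivial. The orbits $\{0\}$ and $\{\pi\}$ are exceptional, and all others are principal. With $J:=\lfloor\mu\rfloor$,
\[
e_\gamma(x,x,\mu^2)=\frac1{2\pi}+\frac1\pi\sum_{j=1}^J\cos^2jx=\frac{2J+1}{4\pi}+\frac{\sin(2J+1)x}{4\pi\sin x}.
\]
The continuous functions $\mu^{-1}e_\gamma(x,x,\mu^2)$ converge to $1/\pi$ at $x=0,\pi$ and to $1/(2\pi)$ elsewhere, in agreement with \eqref{eq:main}. As the limit is discontinuous, the remainder cannot be uniform in $x$, however the leading coefficient is normalized. In fact, for small $x\neq0$ the remainder has size $1/|x|=1/\delta(x)$ for arbitrarily large $\mu$, so that Theorem \ref{thm:sing} is sharp in both $x$ and $\lambda$.

The same happens for a connected group. Let the circle act by translation in $s$ on the flat Klein bottle $(\R/2\pi\Z)^2/\big((x,s)\sim(-x,s+\pi)\big)$. All orbits are one-dimensional, and the invariant functions are the even functions of $x$. For the Laplacian and trivial $\gamma$, the reduced spectral function is a constant multiple of the one above.

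Finally, the factor $\nu_\gamma$ cannot be improved in an estimate valid for all $\lambda\ge1$. For large $\nu$ and $\mu=c\nu/2$, Lemma \ref{lem:orbit} gives $N(\mu)=0$. The remainder then has the size of the leading term, which is a constant multiple of $A\nu\mu^{\ell-1}$.

\appendix
\section{A Tauberian lemma}\label{app}

\begin{lem}\label{lem:taub}
Let $N$ be a non-decreasing function of polynomial growth that vanishes on $(-\infty,0)$, and let $\ell\ge1$ and $A,r,\eps>0$. Suppose that for $|t|<\eps r$
\begin{equation}\label{eq:taub}
\widehat{dN}(t)=\int_0^\infty e^{-it\tau}b(t,\tau)\,d\tau+R(t),
\end{equation}
where $|(r\partial_t)^jb|\le C_jA\tau^{\ell-1}$ and $|(r\partial_t)^jR|\le C_jAr^{-\ell}$ for all $j\ge0$. Then
\[
N(\mu)=\int_0^\mu b(0,\tau)\,d\tau+O\big(Ar^{-1}(\mu+r^{-1})^{\ell-1}\big),\qquad\mu\ge0,
\]
with a constant depending only on $\ell$, $\eps$ and the $C_j$.
\end{lem}

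\begin{proof}
Replacing $N(\mu)$ by $A^{-1}r^\ell N(\mu/r)$, we may assume that $A=r=1$. Put $N_0(\mu):=\int_0^{\max(\mu,0)}b(0,\tau)\,d\tau$. Fix a Schwartz function $\varrho\ge0$, positive on $[-1,1]$, with $\int\varrho=1$ and $\supp\hat\varrho\subset(-\eps,\eps)$, and set
\[
Ib(\mu):=\frac1{2\pi}\int_0^\infty\!\!\int_\R e^{it(\mu-\tau)}\hat\varrho(t)\,b(t,\tau)\,dt\,d\tau .
\]
Integration by parts shows that the inner integral is $O(\tau^{\ell-1}\br{\mu-\tau}^{-\infty})$. Hence $Ib(\mu)\ll\br\mu^{\ell-1}$, and $Ib(\mu)\to0$ as $\mu\to-\infty$. By \eqref{eq:taub},
\begin{equation}\label{eq:conv}
\varrho*dN=Ib+O(\br\mu^{-\infty}).
\end{equation}
Since $\varrho$ and $dN$ are non-negative, this gives $N(\mu+1)-N(\mu)\ll\br\mu^{\ell-1}$, and so $N(\mu)-N(\mu-s)\ll\br s^\ell\br\mu^{\ell-1}$. The latter bound holds trivially for $N_0$. Integrating against $\varrho(s)$, we see that $N-\varrho*N$ and $N_0-\varrho*N_0$ are $O(\br\mu^{\ell-1})$.

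Now write $b(t,\tau)=b(0,\tau)+it\,b_1(t,\tau)$, where $b_1$ satisfies bounds of the same form as $b$. Then $Ib=\varrho*dN_0+(Ib_1)'$. Integrating \eqref{eq:conv} from $-\infty$ to $\mu$ gives $\varrho*N-\varrho*N_0=Ib_1+O(1)\ll\br\mu^{\ell-1}$, and the lemma follows.
\end{proof}

\end{document}
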